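# Space, Passes and Approximation for Linear Regression with Any Symmetric Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the regression problem $\min_x\|Ax-b\|$ for an arbitrary symmetric norm, when the rows of $A\in\mathbb R^{n\times d}$ and $b$ are read in passes with limited memory. One function of the norm governs the problem. Let $\Gamma(t)$ be the largest factor by which the support of a $0/1$ vector can grow while its norm grows by a factor less than $t$. The space needed for an $\alpha$-approximation in $r$ passes is
$$\Gamma\!\left(\sqrt d\,/\,(\alpha r^{3/2})\right),$$
up to $\mathrm{polylog}(n)$ factors in the argument and $\mathrm{poly}(d,\log n)$ factors in the value. For an Orlicz norm, $\Gamma$ is the growth rate of the Orlicz function. A zero-one law follows: with $\mathrm{poly}(d,\log n)$ space, either four passes give a $(1+\varepsilon)$-approximation, or $d^{1/3-o(1)}$ passes are needed for any constant factor. Moreover, $d^{1/3}\mathrm{polylog}(n)$ passes always suffice for constant $\varepsilon$.

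## 1 Introduction

Given $A\in\mathbb R^{n\times d}$ and $b\in\mathbb R^n$ with $n\gg d$, linear regression asks for
$$\mathrm{OPT}=\min_{x\in\mathbb R^d}\|Ax-b\|. \tag{1}$$
A loss that ignores the order of the data points and the signs of the errors, and that is a norm, is called a *symmetric norm*. Examples include $\ell_p$ norms, top-$k$ norms, and the Orlicz norms $\|y\|_G=\inf\{a>0:\sum_iG(|y_i|/a)\le1\}$.

Andoni, Lin, Sheng, Zhong and Zhong [1] reduced (1) to a small problem for Orlicz norms of subquadratic growth, losing a factor $O(d\log^2n)$. Song et al. [2] improved the factor to $1+\varepsilon$. For general symmetric norms they obtained $\sqrt d\cdot\mathrm{polylog}(n)\cdot\mathrm{mmc}$, where the norm parameter $\mathrm{mmc}$ can be polynomial in $n$.

Both works pursue a broader question: for which losses can regression be solved from a small summary of the data, and how well? We answer it for all symmetric norms, with summaries built adaptively in several passes over the rows.

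**Our contributions.** Let $\varphi(k)$ be the norm of a vector with $k$ ones and $n-k$ zeros. Define the *growth function*
$$\Gamma(t)=\max\Big(\{1\}\cup\{K/k:\ 1\le k\le K\le n,\ \varphi(K)<t\,\varphi(k)\}\Big).$$
It equals $1$ for $t\le1$. Table 1 gives examples for $t>1$.

| Norm | $\Gamma(t)$ |
|---|---|
| $\ell_p$ | $\Theta(\min(n,t^p))$ |
| Orlicz, with $G(y)/G(x)\le C_G(y/x)^p$ for $x<y$ | at most $C_Gt^p$ |
| top-$k$ | $\Theta(\min(n,tn/k))$ |
| $\ell_\infty$ | $n$ |

*Table 1. Growth functions.*

**Theorem 1.** *There is an absolute constant $C$ with the following property. Fix a symmetric norm on $\mathbb R^n$, $d\le n$, $\alpha\ge2$ and $r\ge4$, and put $t=\sqrt d/(\alpha r^{3/2})$. The least space $S$ of an $r$-pass $\alpha$-approximation algorithm for (1) satisfies*
$$\frac1{Cr}\,\Gamma\!\Big(\frac{t}{C\sqrt{\log n}}\Big)\ \le\ S\ \le\ C(d\log n)^{C}\;\Gamma\big(Ct\log^6n\big).$$

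The work has three parts.

1. We give a $(1+\varepsilon)$-approximation algorithm for every symmetric norm, with a tradeoff between passes and space (Theorem 8). At one end it uses $\mathrm{poly}(d,\log n,1/\varepsilon)$ bits and $d^{1/3}\varepsilon^{-2/3}\mathrm{polylog}(n)$ passes. With four passes and polynomial space it gives a $\sqrt d\,\mathrm{polylog}(n)$-approximation, with no dependence on $\mathrm{mmc}$.
2. We prove a lower bound for every symmetric norm, valid for all randomized algorithms (Theorem 10).
3. We derive a zero-one law, a formula for Orlicz norms, and multi-pass lower bounds for $\ell_p$ regression with fixed $p$ (Section 5).

We count passes and memory only. We make no claim about running time.

**Technical discussion.**

*Local embeddings.* A sample that preserves the norm on the whole column space may have to be very large. We ask instead for a sample that preserves a smoothed objective on one small Euclidean ball. For a suitable Euclidean norm, the optimum lies within distance about $\sqrt d\cdot\mathrm{OPT}$ of a known point. On a ball of radius about $t\cdot\mathrm{OPT}$, only about $k\Gamma(t)$ rows move enough to disturb the $k$ largest residuals, and these can be sampled at rate about $1/k$. So each ball costs space $\Gamma(t)$, up to polynomial factors.

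*Regression.* Ball acceleration [8, 9] reaches an optimum at distance $R$ using about $(R/\rho)^{2/3}$ balls of radius $\rho$. This gives $r\approx(\sqrt d/t)^{2/3}$ for constant accuracy.

*Lower bound.* We hide a path of length about $r$ among many others, and label each vertex by a random sign vector. The indicator of the path is a linear function of the labels, up to noise $\sqrt{r/d}$. A solution that misses the path pays about $1/r$ on each of $r$ edges. The ratio of these two quantities is $\sqrt d/r^{3/2}$, and $\Gamma$ measures how many noisy rows the norm tolerates at that ratio.

## 2 Notations and preliminaries

The rows of $B=[A\ b]$ have $O(\log n)$-bit integer entries and arrive in the same order in each pass. The algorithm knows the norm. Its space is the number of bits it keeps between rows, which we take to be at least one. Computation and random bits are free. The output $\hat x$ is determined by the final memory state and the random bits. An $\alpha$-approximation algorithm satisfies $\|A\hat x-b\|\le\alpha\,\mathrm{OPT}$ with probability at least $2/3$.

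Assume $n\ge2$. A *scale* is a power of two in $[1,n]$. There are $q=1+\lfloor\log_2n\rfloor$ scales, and $j(k)$ denotes the largest scale that is at most $k$. Let $T_k(y)$ be the sum of the $k$ largest numbers $|y_i|$. A symmetric norm is monotone in the absolute values of the coordinates.

**Fact 2.** *For every symmetric norm:*

*(a) $T_k(y)\le k\|y\|/\varphi(k)$.*

*(b) There is a compact set $\mathcal C\subset\mathbb R_+^n$ such that $\|y\|=\max_{c\in\mathcal C}\sum_kc_kT_k(y)$.*

*(c) Every $c\in\mathcal C$ satisfies $\sum_kc_k\,k/\varphi(j(k))\le2q$.*

Full proofs are in the appendix.

## 3 Local embedding for symmetric norms

### 3.1 Dilation and contraction bounds

We first compare the given norm with a Euclidean norm on the column space of $B$. Set
$$D=\lceil(d+1)\log_2(2n^3)\rceil,\qquad \kappa=2\sqrt{Dq},\qquad H=6Dq.$$

**Lemma 3.** *Two passes and $\mathrm{poly}(d,q)$ bits suffice to find a Euclidean norm $\|\cdot\|_E$ on the column space of $B$ with the following properties. Let $\sigma_i=\sup_{y\neq 0}|y_i|/\|y\|_E$, which can be computed from row $i$ and the memory.*

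*(a) $\|y\|_E/\kappa\le\|y\|\le H\|y\|_E$ for all $y$ in the column space.*

*(b) For each scale $j$, at most $Dj$ rows have $\varphi(j)\sigma_i>1$, and the sum of $\varphi(j)\sigma_i$ over these rows is at most $2Dj$.*

**Proof sketch:** For each scale, we add a row to a quadratic form whenever its leverage exceeds one, with a weight depending on the scale. A determinant argument bounds the number of additions.

### 3.2 Smoothing and sampling

Fix $\varepsilon>0$, $t\ge1$ and a guess $g>0$ for OPT. Put
$$\beta=\frac{\varepsilon g}{32q^2},\qquad\mu_j=\frac{\beta}{\varphi(j)},\qquad\rho=t\beta,\qquad R=2\kappa g.$$
The set $\mathcal K=\{y=Ax-b:\|y\|_E\le\kappa g\}$ has diameter at most $R$.

Let $\psi(u)=e^{u-1}$ for $u\le1$ and $\psi(u)=u$ for $u\ge1$. This function is convex and increasing. Both $\psi$ and $\ln\psi$ are 1-Lipschitz, and $u_+\le\psi(u)\le1+u_+$. Define
$$Q(s,\tau)=\sum_i\psi(|s_i|-\tau),\qquad U_k(s)=\min_{\tau\ge0}\big(k\tau+Q(s,\tau)\big),$$
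$$F(y)=\max_{c\in\mathcal C}\sum_kc_k\,\mu_{j(k)}\,U_k\big(y/\mu_{j(k)}\big). \tag{2}$$

**Lemma 4.** *We have $T_k\le U_k\le T_k+2qk$. The function $F$ is convex and satisfies $\|y\|\le F(y)\le\|y\|+\varepsilon g/8$. On the column space it is $H$-Lipschitz with respect to $\|\cdot\|_E$.*

**Definition 5 (Local model).** A *$(\rho,\delta)$-model* at $\bar y\in\mathcal K$ is a continuous function $\tilde F$ such that $|\tilde F(y)-F(y)|\le\delta$ for all $y\in\mathcal K$ with $\|y-\bar y\|_E\le\rho$.

**Lemma 6.** *Given $\bar y\in\mathcal K$, $\delta>0$ and $\gamma\in(0,1)$, two passes produce a $(\rho,\delta)$-model at $\bar y$ with probability $1-\gamma$. The model consists of counters and rows of $B$. Its expected size is*
$$\Gamma(t)\cdot\mathrm{poly}\big(d,t,q,1/\varepsilon,\beta/\delta,\log(1/\gamma)\big)\ \text{bits}.$$

**Proof sketch:** At scale $j$, Lemma 3(b) leaves $O(Dj\Gamma(t))$ rows that can move by more than $\mu_j$. We sample these according to their largest possible contribution. The other rows are grouped by their value at $\bar y$ and sampled uniformly within each group.

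### 3.3 From local models to the optimum

The next lemma is a form of ball acceleration [8, 9]. We include a proof because our models are inexact and their centers must stay in $\mathcal K$.

**Lemma 7.** *Let $\mathcal K$ be a compact convex set of diameter at most $R$ in a Euclidean space, and let $F$ be convex and $H$-Lipschitz on $\mathcal K$. Let $0<\rho<R$, $E_*>0$ and $\chi=2+R/\rho+HR/E_*$. For some $\delta=E_*/\chi^{O(1)}$, a point with value at most $\min_{\mathcal K}F+E_*$ can be found from $O((R/\rho)^{2/3}\log^2\chi)$ adaptively requested $(\rho,\delta)$-models.*

### 3.4 Putting it all together

**Algorithm 1** (Regression with a symmetric norm).

1. Compute $\|\cdot\|_E$, and the residual $y_0=Ax_0-b$ that minimizes it. If $y_0=0$, return $x_0$.
2. In parallel, for each guess $g=2^i\|y_0\|_E/\kappa$ with $0\le i\le\lceil\log_2(\kappa H)\rceil$:
   - If $\rho\ge R$, build one model $\tilde F$ at $y_0$, and let $y_g$ minimize it over $\mathcal K$.
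   - Otherwise, find $y_g$ by Lemma 7 with $E_*=\varepsilon g/8$, and build one more model $\tilde F$ at $y_g$.
   - Set $V_g=\tilde F(y_g)+\delta$, where $\delta\le\varepsilon g/16$ is the accuracy of the models.
3. Take the guess with the least $V_g$, and return $\hat x$ with $A\hat x-b=y_g$.

**Theorem 8.** *For every symmetric norm, $\varepsilon>0$ and $t\ge1$, there is a $(1+\varepsilon)$-approximation algorithm using $\Gamma(t)\cdot\mathrm{poly}(d,t,\log n,1/\varepsilon)$ bits. It makes at most four passes if $t\ge Cq^3\sqrt d/\varepsilon$, for an absolute constant $C$. Otherwise it makes $O\big(q^4(\sqrt d/(\varepsilon t))^{2/3}\big)$ passes.*

## 4 Lower bound

Let $V_A,V_B$ be disjoint sets of size $N$. Alice holds a uniformly random bijection $V_A\to V_B$, and Bob holds an independent one $V_B\to V_A$. Together they form a permutation $f$. Fix $v_0\in V_A$ and let $v_{i+1}=f(v_i)$.

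**Lemma 9.** *Consider a deterministic protocol with $T$ messages of $S$ bits each, whose transcript determines a list of at most $N/100$ vertices. Let $m=30T$. The probability that $v_0,\dots,v_m$ are distinct and all in the list is at most $0.16+12T(S+8)/N$.*

**Proof sketch:** We keep each input pseudorandom outside a set of fixed edges. Unless the total communication is $\Omega(N)$, few edges are fixed, and each message advances the known part of the walk by at most three steps in expectation.

**Theorem 10.** *There is an absolute constant $C$ with the following property. Let $\alpha,r\ge1$ and $t=\sqrt d/(C\alpha r^{3/2}\sqrt{\log n})$. Suppose $k\le K\le n$ and $\varphi(K)<t\varphi(k)$. Then every $r$-pass $\alpha$-approximation algorithm uses $\Omega(K/(k+r))$ bits, even if all entries lie in $\{0,\pm1,\pm2\}$.*

**Proof of Theorem 1.** The lower bound follows from Theorem 10, since $k+r\le2kr$. For the upper bound, apply Theorem 8 with $\varepsilon=\alpha-1\ge\alpha/2$ and parameter $t'=\max(1,C'q^6t)$. The number of passes is at most four, or else
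$$O\big(q^4(\sqrt d/(\alpha t'))^{2/3}\big)=O(r/C'^{2/3}).$$
This is at most $r$ for a large constant $C'$. Finally, $t'\le\mathrm{poly}(d,q)$ and $\Gamma(t')=\Gamma(C'q^6t)$. ∎

## 5 Applications

### 5.1 A zero-one law

**Corollary 11.** *Fix a symmetric norm on $\mathbb R^n$ for each $n$, with growth function $\Gamma_n$.*

*(a) If $\Gamma_n(t)\le\mathrm{poly}(t,\log n)$ for $t\geq 1$, then four passes and $\mathrm{poly}(d,\log n,1/\varepsilon)$ bits give a $(1+\varepsilon)$-approximation.*

*(b) Otherwise, let $u,w\ge0$ be any constants with $u+3w/2<1/2$. No algorithm achieves ratio $O(d^u)$ with $O(d^w)$ passes and $\mathrm{poly}(d,\log n)$ bits for all $d\le n$.*

*In both cases, $O(1+d^{1/3}\varepsilon^{-2/3}\log^4n)$ passes and $\mathrm{poly}(d,\log n,1/\varepsilon)$ bits give a $(1+\varepsilon)$-approximation.*

**Proof.** Part (a) is Theorem 8 with $t=\max(1,Cq^3\sqrt d/\varepsilon)$. The last claim is Theorem 8 with $t=1$.

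Suppose the algorithm in (b) exists. Given $n$ and $t\ge1$, let $d=\lceil(C't\log n)^{1/(1/2-u-3w/2)}\rceil$ for a large constant $C'$. If $d>n$, then $\Gamma_n(t)\le n<d$. Otherwise Theorem 10 gives $\Gamma_n(t)=O(rS)\le\mathrm{poly}(d,\log n)$. In either case the condition in (a) holds. ∎

### 5.2 Orlicz norms

If $G$ is strictly increasing, then $\varphi(k)=1/G^{-1}(1/k)$. Hence, for $t>1$,
$$\Gamma(t)=\max\Big\{\frac{G(y)}{G(x)}:\ x\le y<tx,\ \ G(x),G(y)\in\{1,\tfrac12,\dots,\tfrac1n\}\Big\}.$$
The assumption $G(y)/G(x)\le C_G(y/x)^2$ in [1] bounds exactly this ratio. Theorem 1 shows that the ratio itself determines the space complexity, for every such $G$.

### 5.3 $\ell_p$ norms

**Corollary 12.** *With $t$ as in Theorem 10, $\alpha$-approximate $\ell_p$ regression in $r$ passes needs $\Omega(\min(t^p,n/r))$ bits.*

**Proof.** We may assume $t>1$ and $r\le n$. Take $k=r$ and $K=\min(n,\lceil rt^p\rceil-1)$ in Theorem 10. ∎

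Fix $p$ and $\alpha$, and let $n$ be a large enough polynomial in $d$. Then $d^{o(1)}$ passes require $d^{p/2-o(1)}$ bits. For $p>2$, one pass with $\tilde O(d^{p/2+1})$ bits suffices [6], so the extra passes save at most a factor $d^{1+o(1)}$. For $p>4$, space $\tilde O(d^2)$ forces $\tilde\Omega(d^{(p-4)/(3p)})$ passes.

## 6 Conclusion and Future Work

The growth function determines how space, passes and approximation trade off for every symmetric norm. Three questions remain open here:

- Can the $\mathrm{poly}(d,\log n)$ gap in space be closed? It matters for $\ell_p$ with small $p$.
- What is the right dependence on $\varepsilon$ as $\varepsilon\to0$? Our bounds match only for $\alpha\ge2$.
- Can each pass be implemented in time nearly linear in $\mathrm{nnz}(A)$, plus a polynomial in the space?

## A Related Works

After [1, 2], row sampling was extended to Orlicz functions of polynomial growth [3] and to row-arrival streams [17]. Nearly linear sample sizes for losses of at most quadratic growth appear in [4]. The space needed to estimate the symmetric norm of one vector under additive updates is characterized in [5] by $\mathrm{mmc}$.

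The closest algorithms are for $\ell_p$ norms. For $\ell_\infty$, one pass gives ratio $O(\sqrt{d\log n})$ [6], and $\tilde O(d^{1/3}\varepsilon^{-2/3})$ least squares solves give ratio $1+\varepsilon$ [7]. The plan of combining a Euclidean rounding with ball acceleration comes from [7]. The determinant argument in Lemma 3 follows [6, 12]. The representation by top-$k$ sums is classical.

The lower bounds in [6, 10] use nearly orthogonal vectors and apply to one-way summaries. The multi-pass lower bound in [11] concerns exact linear programming in the plane.

Our communication problem is a variant of pointer chasing [13], which was recently combined with random sets for streaming set cover [18]. Lemma 9 uses the density-restoring partition of [14], which [15] applied to pointer chasing. Chains of nearly orthogonal vectors, and the exponent $1/3$, also occur in Nemirovski's oracle lower bound [16].

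## B Proof of Fact 2

(a) Sort the absolute values of $y$, set all but the first $k$ to zero, and average over permutations of those $k$. None of these steps increases the norm. The result has norm $\varphi(k)T_k(y)/k$.

(b) The dual norm is symmetric. So $\|y\|=\max_w\sum_iw_iy_i^*$, where $y^*$ is the decreasing rearrangement of $|y|$, and $w$ ranges over the nonnegative nonincreasing vectors in the dual unit ball. Put $c_k=w_k-w_{k+1}$, with $w_{n+1}=0$, and sum by parts.

(c) Apply (b) to a vector of $j$ ones. Its top-$k$ sum is $j\ge k/2$ whenever $j(k)=j$. Hence $\sum_{k:j(k)=j}c_kk\le2\varphi(j)$. Sum over the scales. ∎

## C Proof of Lemma 3

The first pass computes $B^\top B$. In the second pass we maintain, for each scale $j$, a matrix $M_j$ that starts at $B^\top B/n^3$.

When row $a_i$ arrives, let $u_i=(a_i^\top M_j^\dagger a_i)^{1/2}$. If $u_i>1$, we *mark* the row. We then let $\hat u_i$ be the largest power of two that is at most $\min(u_i,j)$, and add $a_ia_i^\top/(j\hat u_i)$ to $M_j$. All entries of $M_j$ are rationals with $O(\log n)$ bits, and its kernel is always that of $B$.

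For $y=Bz$, let $\|y\|_{(j)}^2=z^\top M_jz$, using the final matrix. Define
$$\|y\|_E^2=\sum_j\varphi(j)^2\|y\|_{(j)}^2.$$

*Proof of (b).* A marked row multiplies the determinant of $M_j$, taken on the row space of $B$, by
$$1+\frac{u_i^2}{j\hat u_i}\ge1+\frac{\hat u_i}j\ge2^{\hat u_i/j}.$$
The final matrix is at most $2n^3$ times the initial one in the semidefinite order. Therefore $\sum_{\text{marked}}\hat u_i\le Dj$, and at most $Dj$ rows are marked.

Since $M_j$ only increases, $|y_i|\le u_i\|y\|_{(j)}$. So unmarked rows have $\varphi(j)\sigma_i\le1$. For a marked row there are two cases:

- If $u_i\le j$, then $u_i<2\hat u_i$.
- If $u_i>j$, then $\hat u_i=j$ and $M_j\succeq a_ia_i^\top/j^2$, so $|y_i|\le j\|y\|_{(j)}$.

In both cases $\varphi(j)\sigma_i\le2\hat u_i$. This proves (b).

*Proof of (a).* By (b), $T_k(\sigma)\le3Dk/\varphi(j(k))$. Fact 2 then gives $\|\sigma\|\le6Dq=H$, so $\|y\|\le H\|y\|_E$.

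For the other direction, fix $j$ and let $\theta=T_j(y)/j$. We bound the contributions to $\|y\|_{(j)}^2$.

- Since $\|y\|_\infty\le j\theta$, the initial matrix contributes at most $\theta^2$.
- A marked row outside the $j$ largest coordinates has $|y_i|\le\theta$. These rows contribute at most $Dj\cdot\theta^2/j=D\theta^2$ in total.
- A marked row among the $j$ largest contributes $y_i^2/(j\hat u_i)$. This is at most $2\|y\|_{(j)}|y_i|/j$ if $u_i\le j$, and at most $\theta|y_i|/j$ otherwise.

Adding these,
$$\|y\|_{(j)}^2\le(D+2)\theta^2+2\theta\|y\|_{(j)}.$$
As $D\ge8$, we get $\|y\|_{(j)}\le(1+\sqrt{D+3})\theta\le2\sqrt D\,\theta$. Fact 2(a) gives $\varphi(j)\theta\le\|y\|$. Summing over scales yields $\|y\|_E\le\kappa\|y\|$. ∎

## D Proof of Lemma 4

We have $T_k(s)=\min_{\tau\ge0}\big(k\tau+\sum_i(|s_i|-\tau)_+\big)$, so $T_k\le U_k$.

For the upper bound, take $\tau=s_k^*+\ln n$. Then $\psi(|s_i|-\tau)\le(|s_i|-s_k^*)_++1/n$. Hence
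$$U_k\le T_k+k\ln n+1\le T_k+2qk.$$
Fact 2 now gives $\|y\|\le F(y)\le\|y\|+4q^2\beta$, and $4q^2\beta=\varepsilon g/8$.

The function $Q$ is jointly convex, so $U_k$ and $F$ are convex. For $a\ge1$, convexity gives $F(y+h)-F(y)\le(F(y+ah)-F(y))/a$. The right side tends to $\|h\|$ as $a\to\infty$, and $\|h\|\le H\|h\|_E$. ∎

## E Proof of Lemma 6

Let $\Lambda=\lceil H\kappa g/\beta\rceil+2q$, which is $\mathrm{poly}(d,q,1/\varepsilon)$. We treat each scale $j$ separately. Write $s=y/\mu_j$ and $\bar s=\bar y/\mu_j$.

Every $y\in\mathcal K$ has $\|y\|\le H\kappa g$. By Fact 2(a) and Lemma 4,
$$T_k(s)\le U_k(s)\le\Lambda k\qquad(k\ge j). \tag{3}$$
So the minimum defining $U_k(s)$ is attained at some $\tau\le\Lambda$. On the ball around $\bar y$ we have $|s_i-\bar s_i|\le\Delta_i$, where $\Delta_i=t\varphi(j)\sigma_i$.

*Exceptional rows.* Call a row *exceptional* if $\Delta_i>1$ or $|\bar s_i|>\Lambda$. Let $X$ be the set of such rows. By (3), at most $j$ rows meet the second condition.

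For the first condition, let $j'\ge j$ be the least scale with $\varphi(j')\ge t\varphi(j)$.

- If $j'$ exists, then $j'\le2\Gamma(t)j$ by minimality. Also $\Delta_i>1$ implies $\varphi(j')\sigma_i>1$, which holds for at most $Dj'$ rows.
- If $j'$ does not exist, the largest scale is at most $\Gamma(t)j$. Then $n\le2\Gamma(t)j$.

Thus $|X|\le3D\Gamma(t)j$. Put $e_i=1+|\bar s_i|+\Delta_i$. On the ball, $\psi(|s_i|-\tau)\le e_i$ for all $\tau\ge0$. By (3) and Lemma 3(b),
$$\sum_{i\in X}e_i\le|X|+\Lambda(j+|X|)+t(|X|+2Dj)\le j\,\Gamma(t)\,\mathrm{poly}(d,t,q,1/\varepsilon). \tag{4}$$

*Sampling.* Group the other rows by the value of $\lfloor|\bar s_i|\rfloor\in\{0,\dots,\Lambda\}$. The first pass counts the groups. The second keeps each row independently with probability
$$p_i=\begin{cases}\min(1,\,Pe_i/j)&\text{if }i\in X,\\ \min(1,\,P/n_i)&\text{otherwise,}\end{cases}$$
where $n_i$ is the size of the group of row $i$, and $P\ge1$ is chosen below. By (4), the expected number of kept rows is $P\,\Gamma(t)\,\mathrm{poly}(d,t,q,1/\varepsilon)$. Each $p_i$ can be recomputed from its row and the memory. Define
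$$\tilde Q(s,\tau)=\sum_{i\text{ kept}}\psi(|s_i|-\tau)/p_i.$$

*Accuracy.* Fix $y$ in the ball and $\tau\in[0,\Lambda]$. Within a group, the values $|s_i|$ differ by at most 3, so the terms $\psi(|s_i|-\tau)$ differ by a factor at most $e^3$. Hence every summand of $\tilde Q$ with $p_i<1$ is at most $e^3(Q+j)/P$. For $\eta\in(0,1)$, Bernstein's inequality gives
$$\Pr\big[|\tilde Q-Q|>\tfrac\eta2(Q+j)\big]\le2e^{-\Omega(\eta^2P)}.$$

We have $1/p_i\le n$ and $\Delta_i\le2tDn$. So $Q$ and $\tilde Q$ are $\mathrm{poly}(n,t)$-Lipschitz functions of $((y-\bar y)/\rho,\tau)$. Take a union bound over a net of size $(nt\Lambda/\eta)^{O(d)}$ and over the scales. With
$$P=O\big(\eta^{-2}d\log(nt\Lambda/(\eta\gamma))\big),$$
the bound $|\tilde Q-Q|\le\eta(Q+j)$ holds for all these $y$, $\tau$ and $j$ with probability $1-\gamma$.

For $j(k)=j$, define $\tilde U_k(s)=\min_{0\le\tau\le\Lambda}(k\tau+\tilde Q(s,\tau))$. Then
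$$|\tilde U_k-U_k|\le\eta(U_k+j)\le2\eta\Lambda k.$$
Define $\tilde F$ by (2) with $\tilde U_k$ in place of $U_k$. Fact 2(c) gives $|\tilde F-F|\le4\eta\Lambda q\beta$. Choose $\eta=\min(1/2,\ \delta/(4\Lambda q\beta))$. ∎

## F Proof of Lemma 7

In this section $|\cdot|$ denotes the Euclidean norm. Let $y^*$ minimize $F$ on $\mathcal K$. Any point has error at most $HR$. So it suffices to show how to pass from error at most $E$ to error at most $E/2$, for $E_*\le E\le HR$, using $O((R/\rho)^{2/3}\log\chi)$ models. Put
$$\theta=1/\lceil(R/\rho)^{2/3}\rceil,\qquad I=4/\theta,\qquad\lambda=E/(\theta R)^2.$$
Choose $\xi=R/\chi^{O(1)}$ so that $\xi\le\rho/6$ and $\zeta:=(H+2\lambda R)\xi\le E/(2I)$.

*Proximal steps.* For $y\in\mathcal K$, let $p$ minimize $\Phi(u)=F(u)+\frac\lambda2|u-y|^2$ on $\mathcal K$. We find $\tilde p\in\mathcal K$ with $|\tilde p-p|\le\xi$ as follows.

For $a=\rho,2\rho,4\rho,\dots$, let $p_a$ minimize $\Phi$ on $\mathcal K_a=\{u\in\mathcal K:|u-y|\le a\}$. Start at $u=y$. Repeatedly request a model at $u$, and move to a minimizer of $\tilde F+\frac\lambda2|\cdot-y|^2$ among the points of $\mathcal K_a$ within distance $\rho$ of $u$.

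One candidate lies a fraction $\rho/(2a)$ of the way from $u$ to $p_a$. So the gap $\Phi(u)-\Phi(p_a)$ obeys
$$\text{new gap}\le(1-\rho/(2a))\,\text{gap}+2\delta.$$
The initial gap is at most $HR$. After $O((a/\rho)\log\chi)$ moves it is at most $5\delta a/\rho$. For $a\le3R$ and a suitable $\delta=E_*/\chi^{O(1)}$, this is at most $\lambda\xi^2/2$. Strong convexity then gives $|u-p_a|\le\xi$.

Stop if $|u-y|\le a-2\xi$. In that case $|p_a-y|<a$, so $p_a=p$, and we return $\tilde p=u$. The test succeeds once $a\ge|p-y|+3\xi$. Hence $a\le3R$ throughout, and the total cost is $O((1+|\tilde p-y|/\rho)\log\chi)$ models.

Optimality of $p$ gives $F(u)\ge F(p)+\lambda\langle y-p,u-p\rangle$ for all $u\in\mathcal K$. Therefore
$$F(u)\ge F(\tilde p)+\lambda\langle y-\tilde p,u-\tilde p\rangle-\zeta. \tag{5}$$

*Momentum.* Let $x_0=z_0$ have error at most $E$. For $i=0,\dots,I-1$, set
$$y_i=(1-\theta)x_i+\theta z_i,\qquad x_{i+1}=\tilde p(y_i),\qquad h_i=y_i-x_{i+1}.$$
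Let $z_{i+1}$ be the projection of $z_i-h_i/\theta$ onto $\mathcal K$.

Write $e_i=F(x_i)-F(y^*)$ and $D_i=|z_i-y^*|^2$. Applying (5) with $u=(1-\theta)x_i+\theta y^*$ gives
$$e_{i+1}\le(1-\theta)e_i-\lambda|h_i|^2+\lambda\theta\langle h_i,z_i-y^*\rangle+\zeta.$$
Projection does not increase the distance to $y^*$, so
$$2\theta\langle h_i,z_i-y^*\rangle\le\theta^2(D_i-D_{i+1})+|h_i|^2.$$
Substituting and summing over $i$,
$$\theta\sum_{i=1}^Ie_i+\frac\lambda2\sum_{i=0}^{I-1}|h_i|^2\le e_0+\frac{\lambda\theta^2R^2}2+I\zeta\le2E.$$

So the average of $x_1,\dots,x_I$ has error at most $2E/(\theta I)=E/2$. Also $\sum_i|h_i|^2\le4\theta^2R^2$, and Cauchy–Schwarz gives $\sum_i|h_i|\le4\sqrt\theta R$. The number of models is
$$O\big((1/\theta+\sqrt\theta R/\rho)\log\chi\big)=O\big((R/\rho)^{2/3}\log\chi\big).\qquad∎$$

## G Proof of Theorem 8

If $\varepsilon<1/n$, we can store the whole input. Otherwise we run Algorithm 1.

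*Correctness.* Lemma 3(a) gives $\|y_0\|_E/\kappa\le\mathrm{OPT}\le H\|y_0\|_E$. So some guess satisfies $\mathrm{OPT}\le g\le2\,\mathrm{OPT}$. For that guess, $\mathcal K$ contains an optimal residual. For every guess it contains $y_0$.

Suppose all models are valid. Then $V_g\ge\|y_g\|$ for every guess. For the correct guess, Lemmas 4 and 7 give
$$V_g\le\min_{\mathcal K}F+\varepsilon g/8+2\delta\le\mathrm{OPT}+3\varepsilon g/8\le(1+\varepsilon)\mathrm{OPT}.$$

*Passes.* We have $R/\rho=64\kappa q^2/(\varepsilon t)=O(q^3\sqrt d/(\varepsilon t))$. If $\rho\ge R$, there are two passes for Lemma 3 and two for the model. Otherwise $\chi=\mathrm{poly}(d,q,1/\varepsilon)$, so $\log\chi=O(q)$, and Lemma 7 gives the stated bound.

*Space.* The total number of models and the ratio $\beta/\delta$ are both $\mathrm{poly}(d,q,1/\varepsilon)$. We store the matrices $M_j$ and all counters and sampled rows of all models. Every real quantity in the algorithm is a function of these finite data, so no rounding is needed.

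Choose $\gamma$ so that all models are valid with probability $0.99$. Abort if the number of models exceeds its bound, or if the space exceeds 100 times the bound on its expectation. The algorithm succeeds with probability at least $0.98$. ∎

## H Proof of Lemma 9

We extend the transcript by revealing more information. Given the extended history, the inputs are uniform on a product $X_A\times X_B$. Each party has a set $W$ of *fixed* edges, contained in all bijections of its set $X$.

Call $X$ *dense* if every set $Y$ of unfixed edges is contained in at most a $(6/N)^{|Y|}$ fraction of $X$. Since $(N-s)!\le N!\,(e/N)^s$, both sets are dense at the start. The same inequality shows that the potential
$$\Psi=\sum_{\text{both parties}}\log_2\!\Big(\frac{N!}{|X|}\Big(\frac6N\Big)^{|W|}\Big)$$
is at least the total number of fixed edges. Initially $\Psi=0$.

The *progress* is the number of consecutive fixed edges of the walk from $v_0$, stopping if the walk returns to $v_0$. Before each message, we abort if $\Psi>N/12$. Otherwise we perform three steps, described here for Alice's turn.

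*Step 1: extend the walk.* While the first unfixed edge of the walk belongs to Alice, reveal it and fix it.

For a vertex $w$ with no fixed incoming edge at the start of the turn, let $\ell(w)$ count the consecutive fixed edges from $w$, stopping at $v_0$. These chains are edge-disjoint, so $\sum_w\ell(w)\le N/12$.

A revealed edge ends at some such $w\in V_B$ and adds $1+\ell(w)$ to the progress. Another reveal follows only if $\ell(w)\ge1$. The earlier endpoints determine the tail of the next revealed edge. By density, the first $s$ endpoints equal any given sequence with probability at most $(6/N)^s$.

Hence an $s$-th reveal occurs with probability at most $2^{1-s}$, and its expected contribution to the progress is at most $2^{1-s}(1+\frac12)$. In expectation, there are at most 2 reveals and the progress grows by at most 3. Each revealed endpoint has entropy at most $\log_2N$, so each reveal raises $\Psi$ by at most $\log_26<3$ in expectation.

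*Step 2: send the message.* This raises $\Psi$ by at most $S$ in expectation.

*Step 3: restore density.* Partition $X_A$ as follows. Let $X'$ be the part not yet assigned. Choose a maximal set $Y$ of unfixed edges that is contained in at least a $(6/N)^{|Y|}$ fraction of $X'$. The empty set always qualifies. Cut out the members of $X'$ containing $Y$, and repeat.

Reveal the part containing Alice's input, and fix its set $Y$. This part is dense by maximality. The potential rises by at most $\log_2(|X_A|/|X'|)$, whose expectation is at most $\int_0^1\log_2(1/x)\,dx<2$.

Steps 2 and 3 do not change the progress, since the first unfixed edge of the walk, if any, now belongs to Bob. Both sets are dense at the end of the turn.

*Conclusion.* Each turn raises $\Psi$ by at most $S+8$ in expectation. By Markov's inequality, we abort with probability at most $12T(S+8)/N$. The progress reaches $m$ with probability at most $3T/m=0.1$.

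Suppose neither event occurs. Either the walk has closed, so that $v_0,\dots,v_m$ are not distinct, or its first unfixed edge is $(v_i,v_{i+1})$ with $i<m$. In the second case, density shows that $v_{i+1}$ lies in the list with conditional probability at most $(6/N)(N/100)=0.06$. ∎

## I Proof of Theorem 10

Let $m=60r$ and $L=C_1m$ for a large integer constant $C_1$. Put $c=\lceil k/L\rceil$ and $N=\lfloor K/(2c)\rfloor$. If $N<C_1L$, then $K=O(k+r)$ and there is nothing to prove. Otherwise $N/r=\Omega(K/(k+r))$, so it suffices to show that the space is $S=\Omega(N/r)$.

*The instance.* Let $f$ be as in Section 4. Fix a set $Z\subset V_A$ of size $\lceil N/(100m)\rceil$ that contains $v_0$. Give each vertex $v$ an independent public random label $u_v\in\{\pm1\}^d$, and write $y_x(v)=\langle u_v,x\rangle$.

For each edge $v\to w=f(v)$, its owner creates a row with residual
$$\begin{cases}y_x(w)-y_x(v)&\text{if }w\notin Z,\\ y_x(w)-\mathbf 1[w=v_0]&\text{if }w\in Z.\end{cases}$$
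Each row is repeated $c$ times, giving $2Nc\le K$ rows. Alice's rows come first, then Bob's, and zero rows fill the remaining positions. By exchanging memory states, the parties simulate the algorithm with $T=2r$ messages of $S$ bits.

*Typical instances.* Let $s\ge1$ be the first index with $v_s\in Z$, and let $\mathcal P=\{v_0,\dots,v_{s-1}\}$. Call $v$ *anchored* if $f^{-i}(v)\in Z$ for some $0\le i<L$. We use three events.

1. *We have $m<s\le L$.* Until the walk meets $Z$, each of Bob's edges ends at a uniformly random unused vertex of $V_A$. So $\Pr[s\le m]\le m|Z|/N\le0.02$. Also $\Pr[s>L]\le(1-\frac1{100m})^{L/2}\le0.01$ for large $C_1$.

2. *At most $N/200$ vertices are not anchored.* Expose the backward walk from a fixed vertex. It closes within $L$ steps with probability at most $2L/N$. Each new vertex in $V_A$ lies in $Z$ with probability at least $1/(100m)$. So the vertex is not anchored with probability at most $(1-\frac1{100m})^{L/2-1}+2L/N$. For large $C_1$, Markov's inequality shows that the event fails with probability at most $0.01$.

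3. *For $x^\circ=\frac1d\sum_{w\in\mathcal P}u_w$, every vertex satisfies*
$$\big|y_{x^\circ}(v)-\mathbf 1[v\in\mathcal P]\big|\le\nu:=4\sqrt{L\ln n/d}.$$
Given $f$ with $s\le L$, and given $u_v$, the error is a sum of at most $Ld$ independent terms $\pm1/d$. By Hoeffding's inequality and a union bound, the event fails with probability at most $0.01$.

With probability at least $2/3-0.05>0.6$, all three events hold and the algorithm succeeds. Assume this from now on.

*A good solution reveals the path.* Substituting the indicator of $\mathcal P$ for $y_x$ makes every residual zero. Hence $\mathrm{OPT}\le2\nu\varphi(K)$. For a large enough constant $C$ in the theorem, $t\le1/(4\alpha\nu L)$. Since $k\le cL\le K$, we get
$$\|A\hat x-b\|\le2\alpha\nu\,\varphi(K)<2\alpha\nu t\,\varphi(k)\le\frac{\varphi(cL)}{2L}.$$
Fact 2(a) gives $T_{cL}(A\hat x-b)<c/2$. So the residuals of any $L$ edges have absolute values summing to less than $1/2$.

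Let $v$ be anchored, and let $w$ be the first vertex of $Z$ on the backward walk from $v$. Telescoping over at most $L$ residuals gives
$$\big|y_{\hat x}(v)-\mathbf 1[w=v_0]\big|<1/2.$$
Thus the list $\{v:y_{\hat x}(v)>1/2\}$ contains $\mathcal P$, and its other members are not anchored. Its size is at most $L+N/200\le N/100$. It contains the distinct vertices $v_0,\dots,v_m$.

*Conclusion.* The parties output this list, or the empty list if it has more than $N/100$ members. By averaging, we may fix the labels and the algorithm's random bits. Lemma 9 then gives
$$0.6\le0.16+24r(S+8)/N.$$
Since $S\ge1$, it follows that $S=\Omega(N/r)$. ∎
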